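\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathfrak h}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\tw}{\tilde\omega}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}

\begin{document}

\begin{center}
{\Large\bf A short proof of modularity in orbifold theory\\[3pt]
for vertex operator superalgebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
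\end{center}

\begin{abstract}
We give a short proof of the theorem of Dong and Zhao that the twisted trace
functions of a $C_2$-cofinite vertex operator superalgebra converge and, under
rationality, span a representation of the modular group. One identity,
obtained by averaging a rational function over the powers of $q$, replaces the
recursion formulas. A dimension count at $q=0$ replaces the logarithmic
expansions. The proof uses neither the theory of modular forms nor a
factorization theorem. It also covers odd vectors and sectors that are not
stable under parity, where the original statement needs a correction.
\end{abstract}

\section{Introduction}

Much of the theory of rational vertex operator algebras and their orbifolds
rests on the modular behaviour of graded traces. Zhu \cite{Z} proved that the
traces on the simple modules of a rational $C_2$-cofinite vertex operator
algebra converge and span a representation of $SL(2,\Z)$. Dong, Li and Mason
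\cite{DLM} treated twisted modules for a finite automorphism group, H\"ohn
\cite{H} treated untwisted modules for superalgebras, and Dong and Zhao
\cite{DZ1} combined the two settings. Van Ekeren \cite{E} later allowed
rational conformal weights.

Our purpose is to prove the theorem of Dong and Zhao by a shorter route. Let
$V$ be a vertex operator superalgebra with central charge $c_V$ and parity
automorphism $\sigma$. Let $G$ be a finite group of automorphisms and
$\bar G=\langle G,\sigma\rangle$. A twisted module $M$ is \emph{$x$-stable},
for an automorphism $x$ commuting with its twist, if there is a linear
bijection $\phi(x)$ of $M$ with
$\phi(x)Y_M(v,z)\phi(x)^{-1}=Y_M(xv,z)$. As in \cite{DZ1}, modules are not
required to be $\Z_2$-graded. For commuting $g,h$ and a simple
$\sigma h$-stable $\sigma g$-twisted module $M$, put
\begin{equation}\label{T}
T_M(v,(g,h),\tau)=\tr_M o(v)\phi(\sigma h)q^{L(0)-c_V/24},
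\qquad q=e^{2\pi i\tau}.
\end{equation}
Here $o(v)$ is the weight-preserving mode of $v$. We write $\wt[v]$ for Zhu's
weight, recalled in Section 3, and $\h$ for the upper half plane. For
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL(2,\Z)$
we put $(g,h)\gamma=(g^ah^c,g^bh^d)$.

\begin{main}\label{A}
Let $V$ be $C_2$-cofinite, let $g,h\in G$ commute, and let $M$ be a simple
$\sigma h$-stable $\sigma g$-twisted module.

{\rm(i)} For every $v\in V$ the series \eqref{T} converges to a holomorphic
function on $\h$.

{\rm(ii)} Put $(g',h')=(g,h)\gamma$ and assume that $V$ is
$\sigma g'$-rational. There are constants $\gamma_{M,W}$, independent of $v$
and $\tau$, such that
\begin{equation}\label{law}
T_M(v,(g,h),\gamma\tau)=(c\tau+d)^k\sum_W\gamma_{M,W}\,T_W(v,(g',h'),\tau)
\end{equation}
for all even $v$ with $\wt[v]=k$. The sum is over the finitely many simple
$\sigma h'$-stable $\sigma g'$-twisted modules. Consequently, if $V$ is
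$x$-rational for all $x\in\bar G$, then for each such $v$ the functions
\eqref{T}, as $g,h,M$ vary, span a finite-dimensional $SL(2,\Z)$-module under
the action of weight $k$.

{\rm(iii)} Put instead $(g',h')=(\sigma^cg^ah^c,\sigma^{d+1}g^bh^d)$, assume
that $V$ is $\sigma g'$-rational, and fix a branch of $(c\tau+d)^{1/2}$. Then
\eqref{law} holds, with another set of constants, for all odd $v$ with
$\wt[v]=k$.
\end{main}

\begin{main}\label{B}
If $V$ is $C_2$-cofinite and $\sigma$-rational, then \eqref{law} holds with
$(g,h)=(g',h')=(1,1)$ for all $v$ with $\wt[v]=k$. Here $M$ and $W$ run over
the simple $\sigma$-stable $\sigma$-twisted modules.
\end{main}

These are Theorems 1 and 2 of \cite{DZ1}, with two corrections to the first.
The printed statement restricts $W$ to $\sigma$-stable modules, and it uses
the pair $(g,h)\gamma$ for odd vectors too. Taken literally, both assertions
fail for one free fermion (Section 9). The need for $\sigma$-unstable modules
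is known from \cite{E}, where odd trace functions were introduced; see also
\cite[Section 4]{DNR}. The printed formula is correct if its sectors are read
as simple $\Z_2$-graded modules with even maps $\phi$, and in that form it
follows from (ii); see Remark \ref{printed}.

The theorem of \cite{DZ1} on the theta group $\Gamma_\theta$ is a further
consequence. This group consists of the $\gamma$ with $a+c$ and $b+d$ odd. For
a simple $h$-stable $g$-twisted module $M$, let
$F_M(v,(g,h),\tau)=\tr_Mo(v)\phi(h)q^{L(0)-c_V/24}$.

\begin{main}\label{C}
If $V$ is $C_2$-cofinite, each $F_M(v,(g,h),\tau)$ converges to a holomorphic
function on $\h$. If $V$ is also $x$-rational for all $x\in G$, then for
$\gamma\in\Gamma_\theta$ there are constants $\gamma_{M,W}$ such that
\[
F_M(v,(g,h),\gamma\tau)=(c\tau+d)^k\sum_W\gamma_{M,W}\,F_W(v,(g,h)\gamma,\tau)
\]
for all even $v$ with $\wt[v]=k$. The sum is over the simple $g^bh^d$-stable
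$g^ah^c$-twisted modules.
\end{main}

The proofs in \cite{DZ1} and \cite{E} follow the plan of \cite{Z} and
\cite{DLM}. That plan has three long parts, and we remove each of them.
\begin{enumerate}
\item It defines 1-point functions over a Noetherian ring of modular forms,
using twisted Eisenstein series and their transformation laws. We use all
elliptic functions with given multipliers. Modular covariance then amounts to
rescaling a lattice.
\item It derives the recursion formulas case by case from 2-point functions
and identities for Bernoulli polynomials. We obtain all the relations, and the
differential equation, from a single cancellation (Lemma \ref{key}).
\item It expands an arbitrary 1-point function in $q$ and $\log q$, subtracts
traces repeatedly, and then excludes the logarithms. We never expand an
arbitrary 1-point function. The traces span the solutions of the relations at
$q=0$, hence at one nearby point, and this suffices.
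\end{enumerate}

Several ideas below come from earlier work. The reduction modulo $C_2(V)$ and
the role of the associative algebra at $q=0$ are Zhu's. The use of all
functions with poles at a marked point, and the comparison with a nodal curve,
belong to the geometric theory of conformal blocks \cite{TUY,FB}. For the
relation between the nodal elliptic curve and traces on Zhu's algebra, see
\cite{EH}. Averaging over powers of $q$ is the classical construction of
functions on the Tate curve. The closest argument is that of Gao and Liu
\cite{GL}, in the untwisted and purely even case. They prove convergence from
a first order system and conclude, as we do, from the independence of the
traces near $q=0$. However, they take the dimension of the space of blocks
from the factorization and local freeness theorems \cite{DGT}, for which our
Lemmas \ref{cusp} and \ref{near} are an elementary substitute. Liu
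\cite[Theorem A.1]{L} has recently weakened Zhu's hypotheses, also in the
untwisted and purely even case.

Beyond the basic formal calculus of vertex operators, the proof quotes one
result on them: the description of the twisted Zhu algebra in \cite{DZ2},
stated as Theorem \ref{zhu}. It is purely algebraic and is an input to the
earlier proofs as well. No result proved in \cite{DZ1} or \cite{DLM} is used.

Section 2 constructs the elliptic functions. Sections 3 and 4 contain the
algebraic preliminaries. We study 1-point functions in Section 5 and show in
Section 6 that traces are examples of them. The three theorems are proved in
Sections 7 and 8, and Section 9 treats the free fermion.

\section{Elliptic functions}

For $\tau\in\h$ put $q^n=e^{2\pi in\tau}$ and
$\Lambda_\tau=2\pi i(\Z+\Z\tau)$. Fix an integer $N\ge1$, put $t=q^{1/N}$, and
let $R$ be the ring of holomorphic functions on the disc $|t|<1$. Let
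$\mu,\la$ be roots of unity with $\mu^N=1$, and let
$I_\mu=\{n\in\frac1N\Z: e^{2\pi in}=\mu\}$.

Denote by $\EE_\tau(\mu,\la)$ the space of meromorphic functions $f$ on $\C$,
with poles only in $\Lambda_\tau$, such that
\[
f(z+2\pi i)=\mu f(z)\quad\text{and}\quad
\delta(f):=f(z)-\la f(z+2\pi i\tau)\ \text{ is constant}.
\]

Denote by $\FF_\mu$ the span of the functions $e^{rz}(e^z-1)^l$ with
$r\in I_\mu$ and $l\in\Z$. Each $F\in\FF_\mu$ has two expansions,
\[
F=\sum_{n\in I_\mu}F_n^-e^{nz}\quad(\operatorname{Re}z<0),\qquad
F=\sum_{n\in I_\mu}F_n^+e^{nz}\quad(\operatorname{Re}z>0),
\]
whose coefficients grow at most polynomially. We put $F_n^\pm=0$ for
$n\notin I_\mu$. Call $F$ \emph{tame} if $F_n^-=0$ for $n<0$ and $F_n^+=0$ for
$n>0$. For tame $F$ define
\begin{equation}\label{hat}
\widehat F(z)=F(z)+\sum_{n\ne0}\kappa_ne^{nz},\qquad
\kappa_n=\frac{\la q^nF_n^--F_n^+}{1-\la q^n}.
\end{equation}

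\begin{lem}\label{ell}
{\rm(1)} The difference $\widehat F-F$ is regular at $z=0$, and its Taylor
coefficients there lie in $tR$.

{\rm(2)} For each $\tau$, the map $F\mapsto\widehat F$ sends the tame
functions onto $\EE_\tau(\mu,\la)$, and
$\delta(\widehat F)=F_0^+-\la F_0^-$.
\end{lem}

\begin{proof}
We have
\[
\kappa_n=F_n^-\sum_{m\ge1}\la^mq^{mn}\quad(n>0),\qquad
\kappa_n=F_n^+\sum_{m\ge1}\la^{-m}q^{-mn}\quad(n<0).
\]
So $\kappa_n\in t^{N|n|}R$, and the series in \eqref{hat} converges absolutely
and locally uniformly for $|t|^Ne^{|\operatorname{Re}z|}<1$. This proves (1).

Summing first over $n$ gives
\begin{align*}
\widehat F(z)=F(z)&+\sum_{m\ge1}\la^m\bigl(F(z+2\pi im\tau)-F_0^-\bigr)\\
&+\sum_{m\ge1}\la^{-m}\bigl(F(z-2\pi im\tau)-F_0^+\bigr).
\end{align*}
The terms decay geometrically, so this continues $\widehat F$ to $\C$ with
poles only in $\Lambda_\tau$. Clearly
$\widehat F(z+2\pi i)=\mu\widehat F(z)$, and shifting $m$ gives
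$\delta(\widehat F)=F_0^+-\la F_0^-$.

Now let $f\in\EE_\tau(\mu,\la)$, and take $r\in I_\mu$ with $0<r\le1$. For
$l\ge1$ the function $e^{rz}(e^z-1)^{-l}$ is tame and has a pole of order $l$
at $0$. Hence some tame $F$ makes $f_0=f-\widehat F$ regular at $0$, and
therefore entire. Since $|f_0'|$ is doubly periodic, $f_0'$ is constant. The
equation $f_0(z+2\pi i)=\mu f_0(z)$ then shows that $f_0$ is a constant, which
is zero unless $\mu=1$. Adding this constant to $F$ gives $\widehat F=f$.
\end{proof}

Let $\zeta=\zeta_\tau$ be the function $\widehat F$ for $\mu=\la=1$ and
$F=e^z/(e^z-1)$. Then $\delta(\zeta)=1$, so
\begin{equation}\label{zeta}
\zeta_\tau\bigl(z+2\pi i(m+n\tau)\bigr)=\zeta_\tau(z)-n\qquad(m,n\in\Z).
\end{equation}

\section{Vertex operator superalgebras}

We use the conventions of \cite{DZ1}. Thus $V=\bigoplus_{n\in\frac12\Z}V_n$
has finite-dimensional weight spaces, which vanish for $n\ll0$, and
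$v\in V_n$ has parity $\tilde v=2n\bmod2$. We write
$\sigma v=(-1)^{\tilde v}v$, $\epsilon_{u,v}=(-1)^{\tilde u\tilde v}$,
$Y(v,z)=\sum v(n)z^{-n-1}$ and $Y(\omega,z)=\sum L(n)z^{-n-2}$. The algebra is
\emph{$C_2$-cofinite} if the span $C_2(V)$ of all $u(-2)v$ has finite
codimension.

Following \cite{Z}, put $Y[u,z]=Y(e^{zL(0)}u,e^z-1)$ and
$\tw=\omega-\frac{c_V}{24}\one$. For a Laurent series $f(z)$ define
\[
u[f]v=\Res_zf(z)Y[u,z]v.
\]
A meromorphic function acts through its expansion at $0$. For homogeneous $u$,
the substitution $y=e^z-1$ gives
\begin{equation}\label{change}
u[f]v=\Res_yf(\log(1+y))(1+y)^{\wt u-1}Y(u,y)v.
\end{equation}
Let $L[0]=\tw[z]$, and write $\wt[v]=k$ if $L[0]v=kv$. The next lemma is the
part of Zhu's change of coordinate that we need.

\begin{lem}\label{scale}
The operator $L[0]$ is diagonalizable and commutes with automorphisms. Its
eigenvalues on vectors of parity $p$ lie in $\frac p2+\Z$, and $\wt[\tw]=2$.
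If $j\in\C^\times$, with a chosen logarithm, and $u$ is an eigenvector of
$L[0]$, then
\begin{equation}\label{rescale}
j^{-L[0]}\bigl(u[f]v\bigr)=j^{1-\wt[u]}\,u[f(jz)]\,j^{-L[0]}v.
\end{equation}
\end{lem}

\begin{proof}
Put $\xi(y)=(1+y)\log(1+y)=\sum_{m\ge1}\xi_my^m$. By \eqref{change},
\[
L[0]=\sum_{m\ge1}\xi_mL(m-1)=L(0)+\tfrac12L(1)-\tfrac16L(2)+\cdots.
\]
This triangular form, together with $L(1)\omega=0$ and
$L(2)\omega=\frac{c_V}2\one$, gives the first two sentences. The commutator
formula reads
\[
[L[0],Y(u,y)]=\sum_{m\ge0}\frac{\xi^{(m)}(y)}{m!}\,Y(L(m-1)u,y).
\]
At $y=e^z-1$ the coefficients are $ze^z$ for $m=0$, $1+z$ for $m=1$, and
$\xi_me^{(1-m)z}$ for $m\ge2$. Multiplying by $e^{z\wt u}$ and extending
linearly, we get
$[L[0],Y[u,z]]=z\partial_zY[u,z]+Y[L[0]u,z]$. So $u[z^n]$ raises the
$L[0]$-weight by $\wt[u]-n-1$, which is \eqref{rescale}.
\end{proof}

\section{Twisted modules}

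Let $g$ be an automorphism of order $N$, and let $M$ be a simple ordinary
$\sigma g$-twisted module. Its $L(0)$-eigenspaces are finite-dimensional, and
its weights lie in $\Delta_M+\frac1N\Z_{\ge0}$, where $\Delta_M$ is the lowest
weight. Let $M(0)$ be the lowest weight space. If $u$ is homogeneous and
$gu=\mu^{-1}u$, then
\[
Y_M(u,z)=\sum_mu(m)z^{-m-1}=\sum_{n\in I_\mu}u_nz^{-n-\wt u}.
\]
Modes with other indices are zero, and we extend $u\mapsto u_n$ linearly. The
operator $u_n$ lowers weights by $n$, and $o(u)=u_0$. In components, the
twisted Jacobi identity says that
\begin{multline}\label{jacobi}
\sum_{i\ge0}\binom mi(u(l+i)v)(m+s-i)
=\sum_{i\ge0}(-1)^i\binom li\Bigl(u(m+l-i)v(s+i)\\
-(-1)^l\epsilon_{u,v}\,v(s+l-i)u(m+i)\Bigr)
\end{multline}
for $m\in\wt u+I_\mu$, $l\in\Z$ and $s\in\Q$.

\begin{lem}\label{modes}
Let $u,v$ have definite parities, let $gu=\mu^{-1}u$, and let $F\in\FF_\mu$.
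Then
\begin{equation}\label{zero}
o(u[F]v)=\sum_n\bigl(F_n^+u_nv_{-n}-\epsilon_{u,v}F_n^-v_{-n}u_n\bigr),
\end{equation}
and the sum is finite on each weight space of $M$. If $F$ is tame, only the
term $n=0$ acts on $M(0)$.
\end{lem}

\begin{proof}
We may take $u,v$ homogeneous and $F=e^{rz}(e^z-1)^l$. Put $m=r+\wt u-1$ and
$s=\wt v-1-r-l$. By \eqref{change}, $u[F]v=\sum_i\binom miu(l+i)v$. The
nonzero coefficients of $F$ are among $F^+_{r+l-i}=(-1)^i\binom li$ and
$F^-_{r+i}=(-1)^{l+i}\binom li$, with $i\ge0$. So \eqref{zero} is
\eqref{jacobi}. The remaining claims hold because $M$ has no weights below
$\Delta_M$.
\end{proof}

We next recall the twisted Zhu algebra. Let $O\subset V$ be the span of the
vectors $u[F]v$, where $gu=e^{-2\pi ir}u$ with $0\le r<1$, and
\begin{equation}\label{O}
F=\frac{e^{rz}}{e^z-1}\quad(r>0),\qquad F=\frac{e^z}{(e^z-1)^2}\quad(r=0).
\end{equation}
Put $u*v=u[e^z/(e^z-1)]v$ if $r=0$, and $u*v=0$ otherwise. By \eqref{change},
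$A=V/O$ with this product is the algebra $A_{\sigma g}(V)$ of \cite{DZ2}.
(That paper labels twists by the inverse automorphism.) Recall that $V$ is
\emph{$\sigma g$-rational} if all admissible $\sigma g$-twisted modules are
completely reducible.

\begin{thm}[{\cite[Sections 3, 5 and 6]{DZ2}}]\label{zhu}
The space $A$ is an associative algebra, spanned by the images of the
$g$-fixed vectors. If $V$ is $\sigma g$-rational, it has finitely many simple
$\sigma g$-twisted modules $W$ up to isomorphism, and the maps
$v\mapsto o(v)|_{W(0)}$ induce an isomorphism of algebras
$A\cong\bigoplus_W\End W(0)$.
\end{thm}

An automorphism $\theta$ of $V$ that commutes with $g$ preserves $O$ and $*$,
so it acts on $A$.

\begin{lem}\label{matrix}
Let $V$ be $\sigma g$-rational. Suppose that $\alpha\in A^*$ satisfies
$\alpha(xy)=\alpha(y\,\theta(x))$ for all $x,y\in A$. Then $\alpha$ is a linear
combination of the functionals $v\mapsto\tr_{W(0)}o(v)\phi(\theta)$, with $W$
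simple and $\theta$-stable.
\end{lem}

\begin{proof}
The automorphism $\theta$ permutes the summands $\End W(0)$. Let $e$ be the
identity of one of them. If $\theta(e)\ne e$, then
$\alpha(x)=\alpha(ex)=\alpha(x\,\theta(e))=0$ on that summand.

Suppose that $\theta(e)=e$. The vertex operators $Y_W(\theta v,z)$ define a
simple module, on whose lowest weight space $e$ acts as the identity. By
Theorem \ref{zhu} this module is isomorphic to $W$, so $W$ is $\theta$-stable.
On $\End W(0)$ we have $\theta(x)=\phi x\phi^{-1}$, where
$\phi=\phi(\theta)|_{W(0)}$. Hence $x\mapsto\alpha(x\phi^{-1})$ vanishes on
commutators, and is a multiple of the trace.
\end{proof}

\section{1-point functions on the torus}

Fix commuting automorphisms $g,h$ of finite order and a parity
$p\in\{0,1\}$. Let $N$ be the order of $g$. We say that $u$ has \emph{type}
$(\mu,\la)$ if $gu=\mu^{-1}u$ and $hu=\la^{-1}u$.

\begin{de}
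The space $\CC_p(g,h)$ consists of the functions $S(v,\tau)$ on $V\times\h$
that are linear in $v$, holomorphic in $\tau$, zero on vectors of parity
$1-p$, and satisfy the following for all $v$ and $\tau$.
\begin{enumerate}
\item[(C1)] $S(u[f]v,\tau)=0$ if $u$ has type $(\mu,\la)$,
$f\in\EE_\tau(\mu,\la)$ and $\delta(f)=0$.
\item[(C2)] $\partial_\tau S(v,\tau)=2\pi i\,S(\tw[\zeta_\tau]v,\tau)$.
\end{enumerate}
\end{de}

\begin{thm}\label{cov}
Let $\gamma\in SL(2,\Z)$, and fix a branch on $\h$ of the logarithm of
$j=c\tau+d$. If $S\in\CC_p(g,h)$, then the function
$(S|\gamma)(v,\tau)=S(j^{-L[0]}v,\gamma\tau)$ lies in $\CC_p((g,h)\gamma)$.
\end{thm}

\begin{proof}
The two pairs have the same joint eigenvectors. Type $(\mu,\la)$ for $(g,h)$
is type $(\mu',\la')=(\mu^a\la^c,\mu^b\la^d)$ for $(g,h)\gamma$. Let
$f\in\EE_\tau(\mu',\la')$ with $\delta(f)=0$. The function $f(jz)$ has its
poles in $j^{-1}\Lambda_\tau=\Lambda_{\gamma\tau}$. Translating $z$ by
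$2\pi i$ and by $2\pi i\gamma\tau$ multiplies it by
$(\mu')^d(\la')^{-c}=\mu$ and by $(\mu')^b(\la')^{-a}=\la^{-1}$ respectively.
So it lies in $\EE_{\gamma\tau}(\mu,\la)$ and has $\delta=0$. Now
\eqref{rescale} gives (C1) for $S|\gamma$.

By \eqref{zeta}, the same two translations add $-c$ and $-a$ to each of
\[
\zeta_\tau(jz)\qquad\text{and}\qquad
j^{-1}\zeta_{\gamma\tau}(z)-\frac{cz}{2\pi i},
\]
because $j^{-1}+c\,\gamma\tau=a$. Thus (C1) for $S$ applies to their
difference. For $\wt[v]=k$, equation \eqref{rescale} and (C2) for $S$ give
\begin{align*}
2\pi i\,(S|\gamma)(\tw[\zeta_\tau]v,\tau)
&=2\pi i\,j^{-k-1}S(\tw[\zeta_\tau(jz)]v,\gamma\tau)\\
&=j^{-k-2}(\partial_\tau S)(v,\gamma\tau)-ck\,j^{-k-1}S(v,\gamma\tau).
\end{align*}
This is the derivative of $j^{-k}S(v,\gamma\tau)$, as (C2) requires.
\end{proof}

Let $K$ be the $R$-submodule of $R\otimes V$ generated by the vectors of
parity $1-p$ and by the elements
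\begin{equation}\label{K}
u[\widehat F]v,\qquad u\text{ of type }(\mu,\la),\quad
F\in\FF_\mu\text{ tame},\quad F_0^+=\la F_0^-.
\end{equation}
These lie in $R\otimes V$ by Lemma \ref{ell}(1).

\begin{lem}\label{finite}
If $V$ is $C_2$-cofinite, there are $e_1,\dots,e_s\in V$ such that
$R\otimes V=K+\sum_iRe_i$.
\end{lem}

\begin{proof}
Choose homogeneous $e_i$ that span $V$ modulo $C_2(V)$. By induction on the
weight, it suffices to reduce $u(-2)v$ modulo $K$ to an $R$-linear combination
of vectors of lower weight, for homogeneous $u,v$ with $u$ of type
$(\mu,\la)$. Take $F=e^{rz}(e^z-1)^{-2}$ with $r\in I_\mu$ and $0<r\le1$. It
is tame and $F_0^\pm=0$, so $u[\widehat F]v\in K$. Since
$\widehat F=z^{-2}+O(z^{-1})$, equation \eqref{change} gives
$u[\widehat F]v\in u(-2)v+\sum_{n\ge-1}R\,u(n)v$.
\end{proof}

From now on $V$ is $C_2$-cofinite. Choose a matrix $P$ over $R$ with
$\tw[\zeta]e_i\equiv\sum_lP_{il}e_l\pmod K$. Each $S\in\CC_p(g,h)$ extends
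$R$-linearly to $R\otimes V$, with $t=e^{2\pi i\tau/N}$, and vanishes on $K$.
So $S$ is determined by the column $y=(S(e_i,\tau))_i$, and (C2) gives
\begin{equation}\label{ode}
\frac1{2\pi i}\,\partial_\tau y=P(t)\,y.
\end{equation}
Uniqueness for linear differential equations now yields the following.

\begin{coro}\label{unique}
If $S\in\CC_p(g,h)$ and $S(\cdot,\tau_0)=0$ for one $\tau_0\in\h$, then $S=0$.
\end{coro}

\section{Trace functions}

Keep $g,h,p$ as above and put $\theta=\sigma^{p+1}h$. Let $M$ be a simple
$\theta$-stable $\sigma g$-twisted module, and put $\phi=\phi(\theta)$ and
$\rho_M=\Delta_M-c_V/24$. For a weight-preserving operator $X$ on $M$ define
the formal series
\[
\langle X\rangle=\tr_MX\phi\,q^{L(0)-c_V/24}\in q^{\rho_M}\C[[t]].
\]
Let $Z_M(v)=\langle o(v)\rangle$ if $v$ has parity $p$, and $Z_M(v)=0$ if $v$
has parity $1-p$. Extend $Z_M$ to $R\otimes V$ using $R\subset\C[[t]]$.

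\begin{thm}\label{trace}
For every $v\in V$ we have $Z_M(v)\in q^{\rho_M}R$, and $Z_M\in\CC_p(g,h)$.
\end{thm}

The proof rests on one identity, which explains the choice of $\kappa_n$.

\begin{lem}\label{key}
Let $u$ have type $(\mu,\la)$, let $\tilde u+\tilde v\equiv p\pmod2$, and let
$F\in\FF_\mu$ be tame. Then
\[
Z_M(u[\widehat F]v)=(F_0^+-\la F_0^-)\,\langle o(u)o(v)\rangle.
\]
\end{lem}

\begin{proof}
The parity condition gives $\epsilon_{u,v}=(-1)^{(p+1)\tilde u}$, so
$u_n\phi=\epsilon_{u,v}\la\,\phi u_n$. Also $u_nq^{L(0)}=q^nq^{L(0)}u_n$.
Cyclicity of the trace between finite-dimensional weight spaces therefore gives
$\epsilon_{u,v}\langle v_{-n}u_n\rangle=\la q^n\langle u_nv_{-n}\rangle$.
Applying Lemma \ref{modes} to $F$ and to $e^{nz}$, $n\in I_\mu$, we obtain
\begin{align*}
Z_M(u[F]v)&=\sum_n(F_n^+-\la q^nF_n^-)\langle u_nv_{-n}\rangle,\\
Z_M(u[e^{nz}]v)&=(1-\la q^n)\langle u_nv_{-n}\rangle.
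\end{align*}
So the term $\kappa_ne^{nz}$ in \eqref{hat} cancels the $n$th term of the sum,
and only $n=0$ remains.

These operations are valid $t$-adically. The displayed sum converges because
\eqref{zero} is finite on each weight space. We may apply $Z_M$ to \eqref{hat}
term by term because $\kappa_n\in t^{N|n|}R$ and all $u[e^{nz}]v$ lie in the
finite-dimensional span of the $u(l)v$ with $l\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trace}]
By Lemma \ref{key}, $Z_M$ vanishes on $K$. Since $o(\tw)=L(0)-c_V/24$, the same
lemma gives $Z_M(\tw[\zeta]v)=q\frac d{dq}Z_M(v)$. Hence
$(Z_M(e_i))_i=q^{\rho_M}\sum_{n\ge0}y_nt^n$ is a formal solution of
\eqref{ode}. Writing $P=\sum P_mt^m$, this means that
\[
\Bigl(\rho_M+\frac nN-P_0\Bigr)y_n=\sum_{m=1}^nP_my_{n-m}.
\]
Fix $0<r<1$ and $C>\sum_m\|P_m\|r^m$. For large $n$ the matrix on the left has
an inverse of norm at most $1/C$, and then
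$\|y_n\|r^n\le\max_{m<n}\|y_m\|r^m$. So $\|y_n\|r^n$ is bounded for each
$r<1$, and $Z_M(e_i)\in q^{\rho_M}R$. By Lemma \ref{finite} the same holds for
every $Z_M(v)$.

The formal identities are now identities of functions on $\h$. They give (C2)
directly, and they give (C1) by Lemma \ref{ell}(2).
\end{proof}

\section{The main theorems}

Under rationality, the traces account for all 1-point functions.

\begin{thm}\label{span}
Let $V$ be $C_2$-cofinite and $\sigma g$-rational. Then $\CC_p(g,h)$ is spanned
by the $Z_W$, where $W$ runs over the simple $\theta$-stable
$\sigma g$-twisted modules.
\end{thm}

For $|t|<1$, let $K(t)\subset V$ be the image of $K$ under evaluation at $t$,
and put $B(t)=(V/K(t))^*$. This space is finite-dimensional by Lemma
\ref{finite}. By Theorem \ref{trace} we can evaluate $q^{-\rho_W}Z_W$ at any
such $t$, and we obtain a functional $\beta_W(t)\in B(t)$. On vectors of
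parity $p$, the functional $\beta_W(0)$ is
$v\mapsto\tr_{W(0)}o(v)\phi(\theta)$.

\begin{lem}\label{cusp}
The functionals $\beta_W(0)$ span $B(0)$.
\end{lem}

\begin{proof}
Let $\alpha\in B(0)$. At $t=0$ we have $\widehat F=F$, so $\alpha(u[F]v)=0$
for all $u,F$ as in \eqref{K}. The functions \eqref{O} are tame with
$F_0^\pm=0$. Hence $\alpha$ is a functional on $A$.

Let $u$ have type $(1,\la)$ and take $F=(\la e^z-1)/(e^z-1)$, so that
$F_0^+=\la$ and $F_0^-=1$. By Lemma \ref{modes} and Theorem \ref{zhu}, the
image of $u[F]v$ in $A$ is $\la\,u*v-\epsilon_{u,v}\,v*u$. If
$\tilde u+\tilde v\equiv p$, then $\theta u=\epsilon_{u,v}\la^{-1}u$, and so
\[
\alpha(u*v)=\alpha(v*\theta u).
\]
If $\tilde u+\tilde v\not\equiv p$, both sides are zero. Since such $u$ span
$A$, Lemma \ref{matrix} applies. Restricting its conclusion to vectors of
parity $p$ expresses $\alpha$ in terms of the $\beta_W(0)$.
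\end{proof}

The second lemma is an instance of Nakayama's lemma.

\begin{lem}\label{near}
For small $|t|$ we have $\dim B(t)\le\dim B(0)$.
\end{lem}

\begin{proof}
Let $U$ be a complement of $K(0)$ in $V$. Then
$V\subset U+K+tR\otimes V$. By Lemma \ref{finite} there are $w_i\in U$ and a
matrix $D$ over $R$ with
\[
e_i\equiv w_i+t\sum_lD_{il}e_l\pmod K.
\]
For small $|t|$ the matrix $1-tD(t)$ is invertible. Then each $e_i$ lies in
$U+K(t)$, and so $V=U+K(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{span}]
Choose $W^1,\dots,W^m$ such that the $\beta_{W^l}(0)$ form a basis of $B(0)$.
By continuity of a determinant, the $\beta_{W^l}(t)$ are independent for small
$|t|$. By Lemma \ref{near} they then form a basis of $B(t)$. Fix $\tau_0\in\h$
such that this holds at $t_0=e^{2\pi i\tau_0/N}$.

If $S\in\CC_p(g,h)$, then $S(\cdot,\tau_0)\in B(t_0)$. Hence
$S(\cdot,\tau_0)=\sum_la_lZ_{W^l}(\cdot,\tau_0)$ for some constants $a_l$.
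Corollary \ref{unique} gives $S=\sum_la_lZ_{W^l}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
On vectors of parity $p$, the trace $T_M(\cdot,(g,h),\tau)$ is the function
$Z_M$ attached to the pair $(g,\sigma^ph)$. So (i) follows from Theorem
\ref{trace}.

Define $g',h'$ by $(g',\sigma^ph')=(g,\sigma^ph)\gamma$. This is the pair in
(ii) if $p=0$ and the pair in (iii) if $p=1$. By Theorem \ref{cov},
$Z_M|\gamma\in\CC_p(g',\sigma^ph')$. By Theorem \ref{span}, this space is
spanned by the parity $p$ parts of the $T_W(\cdot,(g',h'),\tau)$. This proves
\eqref{law} in both cases. The last assertion of (ii) follows, since
$k\in\Z$ and Theorem \ref{zhu} leaves only finitely many triples $(g,h,M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
For even $v$ apply Theorem \ref{A}(ii). For odd $v$ the operator $o(v)$
anticommutes with $\phi(\sigma)$, so all the traces involved vanish.
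\end{proof}

\begin{rem}\label{printed}
Suppose that sectors are taken to be simple $\Z_2$-graded modules with even
$\phi(\sigma h)$. They are then stable under $\sigma$ and $h$, and their traces
vanish on odd vectors. These traces span the same space as the even parts of
our $T_W$.

Indeed, if $W$ is not $\sigma$-stable, let $W^\sigma$ be $W$ with the vertex
operators $Y_W(\sigma v,z)$. Then $W\oplus W^\sigma$ is such a sector, with
trace $2T_W$ on even vectors. If $W$ is $\sigma$-stable, a multiple of
$\phi(\sigma)$ grades it, and $\phi(\sigma h)$ is even or odd by Schur's lemma.
In the odd case $T_W$ vanishes on even vectors. Conversely, a simple graded
module is either simple or of the form $W\oplus W^\sigma$, and only the
diagonal blocks of $\phi(\sigma h)$ contribute to its trace.

With this reading, Theorem \ref{A}(ii) therefore gives the formula printed in
\cite[Theorem 1]{DZ1} for all $v$.
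\end{rem}

\section{The theta group}

\begin{proof}[Proof of Theorem \ref{C}]
We have $F_M(v,(g,h),\tau)=T_M(v,(\sigma g,\sigma h),\tau)$. If
$\gamma\in\Gamma_\theta$, then
$(\sigma g,\sigma h)\gamma=(\sigma g^ah^c,\sigma g^bh^d)$. Apply parts (i) and
(ii) of Theorem \ref{A} to the group $\bar G$. Part (ii) requires rationality
only for the element $g^ah^c$ of $G$.
\end{proof}

\section{An example}

One free fermion shows why Theorem \ref{A} is stated as it is. Let $V$ be
generated by an odd vector $\psi$ of weight $\frac12$, with
$\psi_m\psi_n+\psi_n\psi_m=\delta_{m+n,0}$, and let $G=\langle\sigma\rangle$.
This algebra has $c_V=\frac12$ and is $C_2$-cofinite, rational and
$\sigma$-rational. Its only simple untwisted module is $V$. It has two simple
$\sigma$-twisted modules $W^\pm$, of lowest weight $\frac1{16}$ (cf.\
\cite[Section 7]{DZ2}). Each is the exterior algebra on
$\psi_{-1},\psi_{-2},\dots$, with $\psi_0$ acting in exterior degree $m$ as
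$\pm(-1)^m/\sqrt2$. They are interchanged by $\sigma$.

With $\eta(\tau)=q^{1/24}\prod_{n\ge1}(1-q^n)$, we find
\begin{gather*}
T_V(\one,(\sigma,1),\tau)=\frac{\eta(\tau/2)}{\eta(\tau)},\qquad
T_{W^\pm}(\one,(1,\sigma),\tau)=\frac{\eta(2\tau)}{\eta(\tau)},\\
T_{W^\pm}(\psi,(1,\sigma),\tau)=\pm\frac{\eta(\tau)}{\sqrt2}.
\end{gather*}
Take $\gamma=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The
law $\eta(-1/\tau)=(-i\tau)^{1/2}\eta(\tau)$ gives
\[
T_V(\one,(\sigma,1),-1/\tau)=\sqrt2\,T_{W^+}(\one,(1,\sigma),\tau),
\]
in agreement with Theorem \ref{A}(ii). A sum restricted to simple
$\sigma$-stable modules would be empty here. The same law gives
\[
T_{W^+}(\psi,(1,\sigma),-1/\tau)=(-i\tau)^{1/2}\,T_{W^+}(\psi,(1,\sigma),\tau),
\]
in agreement with Theorem \ref{A}(iii). The pair
$(1,\sigma)\gamma=(\sigma,1)$ would lead instead to a trace on $V$, where
$o(\psi)=0$. Since $\gamma\in\Gamma_\theta$, this also shows that Theorem
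\ref{C} needs $v$ to be even.

\end{document}
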